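# Galilei covariance of Thouless pumps from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esslinger, Graf and Santi proved that a Galilei boost changes the Chern number of a Thouless pump by a multiple of the number of filled bands. We give a short, self-contained proof. During one cycle the moving observer advances by a lattice vector, and a lattice translation acts on Bloch waves as a scalar. The boost therefore multiplies the monodromy of the pump by a scalar, and the theorem follows from $\det(\lambda W^n)=\lambda^N(\det W)^n$.

## 1. The theorem

Let $H(s)=-\partial_x^2+V(x,s)$ on $L^2(\mathbb R;\mathbb C^d)$. The Hermitian matrix potential $V$ has period $L$ in $x$ and period $T$ in $s$, and depends smoothly on $s$. The Fermi level $\mu$ lies outside the spectrum of every $H(s)$.

Write $(S_a\psi)(x)=\psi(x+a)$ and $G=2\pi/L$. The Bloch waves of quasi-momentum $k$ form the space
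$$E_k=\{\psi\in L^2_{\rm loc}(\mathbb R;\mathbb C^d): S_L\psi=e^{ikL}\psi\}.$$
Let $F_{s,k}\subset E_k$ be the span of the eigenfunctions of $H(s)$ with eigenvalue below $\mu$. It depends only on $s \bmod T$ and $k\bmod G$.

Let $P(s,k)$ be the orthogonal projection of $\mathfrak h=L^2(\mathbb R/L\mathbb Z;\mathbb C^d)$ onto $e^{-ikx}F_{s,k}$. The charge per cell and the charge pumped per cycle [Th] are
$$N=\operatorname{rk}P=\dim F_{s,k},\qquad 
\operatorname{ch}P=\frac{i}{2\pi}\int_0^T\! ds\int_0^G\! dk\;\operatorname{tr}\big(P[\partial_sP,\partial_kP]\big).$$

An observer with velocity $v$ sees the potential $\hat V(x,s)=V(x+vs,s)$. Suppose that
$$\hat T=nT,\qquad v\hat T=mL,\qquad \hat L=rL,$$
with integers $n,r\ge1$ and $m$. Then $\hat V$ has periods $\hat L$ and $\hat T$. Define $\hat H$, $\hat E_k$, $\hat F_{s,k}$ and $\hat P$ as above from $(\hat V,\hat L,\hat T)$. Both $P$ and $\hat P$ are $C^2$ families of finite-rank projections; the Appendix recalls why.

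**Theorem.**
$$\operatorname{rk}\hat P=r\operatorname{rk}P,\qquad \operatorname{ch}\hat P=n\operatorname{ch}P-m\operatorname{rk}P .$$

For $r=m$ this is the main theorem of Esslinger, Graf and Santi [EGS, Thm. 2.2]. Keeping $r$ separate from $m$ also covers $v\le 0$.

## 2. Earlier proofs and what is new

The simplest earlier proofs of the full theorem that I know are the two in [EGS, §2]. Both first reduce to $n=m=1$, then differentiate the boost and integrate the resulting change of curvature.

- The first obtains a double commutator with the position operator $x$ and the momentum operator $p$. It evaluates this through three operator identities, one of which uses the group $e^{i\varphi PxP}$.
- The second, which is shorter, quotes a lemma of Klein and Seiler [KS, Lemma 3.2] on the change of curvature under conjugation. It computes the logarithmic derivative of the boost, applies Stokes' theorem, and cancels the momentum terms on two edges of a rectangle.

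Sections 3 and 4 of [EGS] prove versions of the theorem for decaying solutions and for reflection matrices.

The case of a static $V$, so that $\hat V$ slides rigidly, goes back to Thouless [Th]. Gontier [Go, §3.2] treats it for scalar potentials and expresses the Chern number as the winding number of a determinant. The present argument extends that approach to arbitrary pumps and periods. Related identities are the Diophantine equation of Dana, Avron and Zak [DAZ] for the Hall conductance, and its analogue for sliding chains, obtained by charge counting in [FKK].

**What is new** is the proof in Section 4, which obtains the full theorem from the single identity (3).

- The boost enters the computation only at the final time, when it is a scalar. No change of curvature has to be computed.
- The commutator identities, the Klein–Seiler lemma and Stokes' theorem are not needed, and no trace contains an unbounded operator.
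- All periods are treated at once, with no reduction to $n=m=1$.

The only tool is the classical description of a Chern number as a winding number (see, for example, [Go, Lemma 3.9]). It concerns a single pump and says nothing about boosts. We prove it in Section 3 using Kato's parallel transport [Ka], so that it need not be quoted.

## 3. The Chern number as a winding number

A *transport* is a family of linear isomorphisms
$$U(s,k):F_{0,k}\to F_{s,k}\qquad(0\le s\le T,\ k\in\mathbb R)$$
that is continuous, is $G$-periodic in $k$, and has $U(0,k)=1$. Continuity means that $(s,k,\psi)\mapsto U(s,k)\psi$ is continuous in the topology of $L^2_{\rm loc}$.

Since $F_{T,k}=F_{0,k}$, the *monodromy* $W(k)=U(T,k)$ is an automorphism of $F_{0,k}$. Its determinant is a continuous $G$-periodic function with values in $\mathbb C\setminus\{0\}$. We write $\operatorname{wind}$ for the winding number over one period.

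**Lemma.** *Transports exist, and each of them satisfies $\operatorname{ch}P=-\operatorname{wind}\det W$.*

*Proof.* If $U_1,U_2$ are transports, then $\det\big(U_1(s,k)^{-1}U_2(s,k)\big)$, $0\le s\le T$, is a homotopy of loops from $1$ to $\det W_2/\det W_1$. So it suffices to construct one transport for which the formula holds.

Put $K=[\partial_sP,P]$ and $P_0=P(0,k)$, and solve $\partial_sA=KA$, $A(0,k)=1$, in the bounded operators on $\mathfrak h$. Since $K^*=-K$ and $[K,P]=\partial_sP$, the solution is unitary and $P=AP_0A^*$. Replacing $k$ by $k+G$ conjugates $P$, and hence $A$, by $e^{-iGx}$. Thus $e^{ikx}Ae^{-ikx}$, restricted to $F_{0,k}$, is a transport.

Let a prime denote $\partial_k$. From $\partial_s(A^*A')=A^*K'A$ and $\operatorname{tr}(P[\partial_sP',P])=0$ we get
$$\partial_s\operatorname{tr}(P_0A^*A')=\operatorname{tr}(PK')=\operatorname{tr}\big(P[\partial_sP,\partial_kP]\big).\tag{1}$$

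The trace on the left vanishes at $s=0$. At $s=T$ it equals $(\log\det W)'$. To see this, choose, locally in $k$, a differentiable isometry $u(k):\mathbb C^N\to\mathfrak h$ onto the range of $P_0$. Then $Au=uw$, where the unitary matrix $w$ represents $W$. Differentiate, and multiply on the left by $u^*A^*=w^*u^*$:
$$u^*A^*A'u+u^*u'=w^*(u^*u')w+w^*w'.$$
Taking traces gives $\operatorname{tr}(P_0A^*A')=\operatorname{tr}(w^*w')=(\log\det W)'$.

Integrating (1) now yields
$$\operatorname{ch}P=\frac{i}{2\pi}\int_0^G(\log\det W)'\,dk=-\operatorname{wind}\det W.\qquad\square$$

## 4. Proof of the theorem

Put $k_j=k+jG/r$ for $j=0,\dots,r-1$. On $\hat E_k$ we have $(S_L)^r=e^{ikrL}$, so $\hat E_k$ is the direct sum of the eigenspaces $E_{k_j}$ of $S_L$. Since $H(s)$ commutes with $S_L$, and $\hat H(s)=S_{vs}H(s)S_{vs}^{-1}$,
$$\hat F_{s,k}=S_{vs}\bigoplus_j F_{s,k_j}.\tag{2}$$
In particular $\operatorname{rk}\hat P=rN$.

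Take a transport $U$ for $P$ and continue it to $0\le s\le nT$ by $U(s+T,k)=U(s,k)W(k)$. By (2),
$$\hat U(s,k)=S_{vs}\bigoplus_jU(s,k_j)$$
is a transport for $\hat P$. It is continuous because translations act continuously on $L^2_{\rm loc}$. It has the required period $G/r$ in $k$ because that shift only permutes the summands.

At the final time $s=nT$, the translation $S_{vs}=S_{mL}$ acts on $E_{k_j}$ as the scalar $e^{imLk_j}$. Hence
$$\boxed{\ \hat W(k)=\bigoplus_j e^{imLk_j}\,W(k_j)^n\ }\tag{3}$$
and therefore
$$\det\hat W(k)=\prod_jf(k_j),\qquad f(k)=e^{imNLk}\,\big(\det W(k)\big)^n .$$

As $k$ runs through $[0,G/r]$, the points $k_j$ together run once through $[0,G]$. Since $LG=2\pi$,
$$\operatorname{wind}\det\hat W=\operatorname{wind}f=mN+n\operatorname{wind}\det W .$$
By the Lemma, this says $\operatorname{ch}\hat P=n\operatorname{ch}P-mN$. $\qquad\blacksquare$

**Remarks.**

1. To check the sign, take $V$ static and $m>0$. Then $\hat V$ slides $m$ cells to the left in each cycle, carrying $N$ particles per cell. The theorem gives $\operatorname{ch}\hat P=-mN$, as it should.
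2. The velocity need not be constant. The proof is unchanged if $vs$ is replaced by any smooth $a(s)$ with $a(0)=0$ and $a(s+nT)=a(s)+mL$.

## 5. The position-space and scattering versions

This section is not needed for the theorem. It shows that the other two forms of covariance in [EGS] also depend only on the endpoints of the observer's path. The deformation of loops used here is the one pictured in [EGS, §4].

Let $\ell_L$ and $\ell_T$ be the two basic loops of the spacetime torus $X=\mathbb R/L\mathbb Z\times\mathbb R/T\mathbb Z$. The observer's time loop $s\mapsto(x+vs,s)$, $0\le s\le nT$, and space loop have the homology classes
$$\hat\ell_T=n\ell_T+m\ell_L,\qquad \hat\ell_L=r\ell_L.\tag{4}$$

**Decaying solutions.** Let $\gamma$ be a contour that, for every $s$, avoids the spectrum of $H(s)$ and encloses its part below $\mu$. For $z\in\gamma$, let $D_{z,x,s}\subset\mathbb C^{2d}$ consist of the Cauchy data at $x$ of the solutions of $H(s)\psi=z\psi$ that are square integrable near $+\infty$.

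The transfer matrix from $x$ to $x+L$ is continuous on $\gamma\times X$. It has no eigenvalue of modulus one, since $z$ is not in the spectrum. The space $D_{z,x,s}$ is its spectral subspace for the open unit disc, so $D$ is a vector bundle over $\gamma\times X$.

For a loop $\ell$ in $X$, let $c(\ell)$ be the Chern number of $D$ over $\gamma\times\ell$. This is the value of a cohomology class on a cycle, so $c$ is additive on $H_1(X)$. With the orientations of [EGS, §3], the two indices defined there are $\operatorname{ch}D_x=c(\ell_T)$ and $\operatorname{ch}D_s=-c(\ell_L)$. Translating solutions gives $\hat D_{z,x,s}=D_{z,x+vs,s}$. Thus (4) yields
$$\operatorname{ch}\hat D_x=n\operatorname{ch}D_x-m\operatorname{ch}D_s,\qquad \operatorname{ch}\hat D_s=r\operatorname{ch}D_s .$$
For $r=m$ this is [EGS, Thm. 3.4].

**Reflection matrices.** For $\mu>0$, let $R(x,s)$ be the reflection matrix at energy $\mu$ of the potential truncated to $[x,\infty)$, with phases referred to the point $x$. It is a continuous unitary-valued function on $X$, and $\hat R(x,s)=R(x+vs,s)$.

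Let $\omega_x$ and $\omega_s$ be the winding numbers of $\det R$ along $\ell_T$ and $\ell_L$, respectively. Then (4) gives
$$\hat\omega_x=n\omega_x+m\omega_s,\qquad\hat\omega_s=r\omega_s .$$
For $r=m$ this is [EGS, Thm. 4.3]. (In the arXiv text, $m$ and $n$ are interchanged in the first formula, evidently a misprint.)

## Appendix: regularity

We recall why the objects in the theorem are well defined. It suffices that $s\mapsto V(\cdot,s)$ be smooth with values in $L^2$ of a period. No smoothness in $x$ is needed.

The operator $(-i\partial_x+k)^2+V(\cdot,s)$ on $\mathfrak h$ is self-adjoint on the periodic Sobolev space $H^2$. It is bounded below and has compact resolvent, so $P$ has finite rank. As a map $H^2\to L^2$ it depends smoothly on $(s,k)$. By the gap condition and the Riesz contour formula, $P$ is smooth as a map $L^2\to H^2$. Its range therefore has local orthonormal bases that are smooth with values in $H^2$.

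The same holds for $V$ regarded as $\hat L$-periodic. Translating the resulting bases by $vs$ gives local orthonormal bases for $\hat P$ that are $C^2$ with values in $L^2$. Hence $\hat P$ is $C^2$ in operator norm.
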